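# Robust Aggregation of Prediction Intervals: a Short Proof with One Masked Bit

Claude

*Autonomous unpublished manuscript*

## Abstract

Song, Wang and Kong recently determined how to combine $n$ central prediction intervals of coverage $\alpha$ so as to minimize worst-case squared-loss regret under weak substitutes. Their rule pulls the average interval midpoint toward the center of the outcome range, and it beats the constant forecast exactly when $\alpha<1/\sqrt n$. Their proof uses Shamir secret sharing over a finite field, two families of hard instances, and a transfer lemma from binary to bounded outcomes.

We give a short, self-contained proof of the full theorem. Secret sharing is replaced by a single masked bit: a random expert holds the outcome multiplied by a random sign, and the experts with smaller indices hold the sign. One family of instances covers every $\alpha$. The upper and lower bounds become the two sides of a game on the unit square, whose saddle point gives all four branches of the optimal weight and regret. The same argument proves the theorem for medians.

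## 1 Introduction

Imagine a grid operator who needs one number for tomorrow's wind output, as a fraction of installed capacity. Several forecasters each send a central prediction interval. The operator does not know how much of their information they share. How far should the operator trust the average of the interval midpoints? Could a more elaborate use of the endpoints do better?

Song, Wang and Kong [10] answer both questions when the forecasters' signals are weak substitutes. An affine function of the average midpoint has the smallest worst-case regret among all rules. Its slope and its regret are given by formulas with four branches.

Their proof has three parts. They optimize a regret bound for binary outcomes. They extend it to bounded outcomes through an auxiliary convex functional. Finally, they build hard instances from random polynomials over a finite field, using a six-point posterior law with a calibration equation for two branches and a four-point law for the other two. The upper and lower bounds are evaluated separately and compared branch by branch.

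We show that the polynomials, the calibration, the auxiliary functional and the comparison can all be removed. Our only tools are conditional expectation, Jensen's inequality and the minimization of a quadratic.

### 1.1 Summary of Results

We prove the main theorem of [10], restated as Theorem 4.1, for every $n\ge2$ and $0<\alpha<1$, all outcomes in $[0,1]$, and all aggregation rules. There are three simplifications.

- **One masked bit.** The lower bound needs every coalition of $k\ge1$ experts to learn the outcome with probability $(k-1)/(n-1)$. We obtain this from the fact that a set of $k$ indices has $k-1$ elements besides its minimum (Lemma 4.3).
- **One game for all coverage levels.** Both bounds are expressed through one function $\Phi(\eta,w)$, quadratic in the aggregator's weight $\eta$ and affine in the adversary's parameter $w$. A single posterior law suffices, and the bounds match because $\Phi$ has a saddle point (Section 4.3).
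- **A direct upper bound.** We bound the regret by sums of squares before passing to binary outcomes. Unbiased rounding can only increase an expected square, so no transfer lemma is needed (Proposition 4.2).

The median theorem of [10] is the case $\alpha=0$ of the same argument (Theorem 5.1).

## 2 Related Work

**Aggregation of quantile reports.** Theorems 4.1 and 5.1 are due to Song, Wang and Kong [10], whose proofs are the only earlier ones we know. We keep three of their ideas. The first is to view a bounded outcome and its quantiles as averages over thresholds [10, Section 4.2]. The second is the pointwise inequality (4.6), a rescaled form of their Lemma 4.4. The third is to give all experts a common posterior that is either certain or close to a reporting boundary [10, Appendix B.4]. Everything we use is proved below.

**Robust aggregation.** Regret against an omniscient aggregator was proposed by Arieli, Babichenko and Smorodinsky [1]; see [4, 6] for recent variants. Weak substitutes was defined by Chen and Waggoner [3]. For reports of posterior means, Neyman and Roughgarden [7, Propositions 2.3 and 2.5] analyze a randomly chosen expert, and prove tightness using Shamir's scheme [8] with a random recovery threshold. Our upper bound begins with their random-expert argument. Their lower-bound construction, as adapted in [10], is the one we replace.

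**Secret sharing.** Masking a bit by a random bit is the one-time pad [9]. Giving the masked bit to one party and the key to several others is the standard scheme for a star graph, a building block in graph-based secret sharing [2, 5]. Our observation is that a random star from the usual decomposition of the complete graph into $n-1$ stars has exactly the recovery probabilities needed here.

## 3 Model

Fix $n\ge2$ and $\alpha\in(0,1)$. An *information structure* $\theta$ is a joint law of an outcome $Y\in[0,1]$ and signals $S=(S_1,\dots,S_n)$. Expert $i$ has posterior distribution function $F_i(t)=\mathbb P(Y\le t\mid S_i)$ and reports $Z_i=[L_i,U_i]$, where

$$
L_i=\inf\Big\{t\in[0,1]:F_i(t)\ge\tfrac{1-\alpha}2\Big\},\qquad
U_i=\inf\Big\{t\in[0,1]:F_i(t)\ge\tfrac{1+\alpha}2\Big\}.
$$

A *rule* is a measurable function $f$ of $Z=(Z_1,\dots,Z_n)$ with values in $[0,1]$.

**Benchmark.** The regret of a rule is its excess loss over the posterior mean given all signals:

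$$
R(f,\theta)=\mathbb E(f(Z)-Y)^2-\mathbb E(\mathbb E[Y\mid S]-Y)^2 .
$$

**Definition 3.1 (Weak substitutes).** For $A\subseteq[n]$, let $S_A=(S_i)_{i\in A}$ and

$$v(A)=\operatorname{Var}(Y)-\mathbb E(Y-\mathbb E[Y\mid S_A])^2 .$$

The class $\Theta_{\rm WS}$ consists of the structures for which $v(A\cup\{i\})-v(A)\ge v(A'\cup\{i\})-v(A')$ whenever $A\subseteq A'$ and $i\notin A'$.

Write $V(n,\alpha)=\inf_f\sup_{\theta\in\Theta_{\rm WS}}R(f,\theta)$. A rule attaining the infimum is *robust optimal*.

We compute on the scale $[-1,1]$. The rescaled outcome, posterior means and interval midpoints are

$$
X=2Y-1,\qquad M=\mathbb E[X\mid S],\qquad M_i=\mathbb E[X\mid S_i],\qquad C_i=L_i+U_i-1 .
$$

**Proposition 3.2 (Second moments).** For every structure and rule,

$$4R(f,\theta)=\mathbb E\big(M-(2f(Z)-1)\big)^2,\qquad 4v(A)=\operatorname{Var}(\mathbb E[X\mid S_A]).$$

If $\theta\in\Theta_{\rm WS}$, then $\mathbb EM^2\le\sum_i\mathbb EM_i^2$.

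These facts are standard, and Appendix A recalls their proof.

## 4 Aggregation of Prediction Intervals

The *regularized simple average* with weight $\eta\in[0,1]$ is

$$
f_\eta(Z)=\frac{1-\eta}2+\frac\eta n\sum_{i=1}^n\frac{L_i+U_i}2,
\qquad\text{so that}\qquad 2f_\eta(Z)-1=\frac\eta n\sum_{i=1}^nC_i .
$$

Let $a_n=(\sqrt{1+8/n}-1)/4$ be the positive root of $na(1+2a)=1$. The left side exceeds $1$ at $a=1/2$ and at $a=1/\sqrt n$, so $a_n<\min\{1/2,1/\sqrt n\}$.

**Theorem 4.1 (Song, Wang and Kong [10, Theorem 4.1]).** For all $n\ge2$ and $0<\alpha<1$, the rule $f_{\eta^*}$ is robust optimal, with weight and worst-case regret as follows.

| Coverage level | $\eta^*$ | $V(n,\alpha)$ |
|---|---|---|
| $0<\alpha\le a_n$ | $\dfrac{1+n\alpha}{n(1+\alpha)}$ | $\dfrac{(n-1)(n+1+2n\alpha)}{4n^2(1+\alpha)^2}$ |
| $a_n<\alpha<\min\{1/2,1/\sqrt n\}$ | $2\alpha$ | $\dfrac{(n-1)\alpha}{n(1+\alpha)}+\Big(\dfrac12-\alpha\Big)^2$ |
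| $1/2\le\alpha<1/\sqrt n$ | $1$ | $\dfrac{n-1}{4n(1-\alpha^2)}$ |
| $1/\sqrt n\le\alpha<1$ | $0$ | $\dfrac14$ |

The third row occurs only for $n\in\{2,3\}$. Moreover, $V(n,\alpha)<1/4$ exactly when $\alpha<1/\sqrt n$.

**A game on the unit square.** Suppose for a moment that $Y$ is binary and that an expert's posterior mean of $X$ is $m$. The report is $[1,1]$ if $m>\alpha$, it is $[0,0]$ if $m\le-\alpha$, and it is $[0,1]$ otherwise. Its rescaled midpoint $c$ therefore satisfies

$$
\text{either}\quad c=0\ \text{ and }\ |m|\le\alpha,\qquad\text{or}\quad c=\pm1\ \text{ and }\ mc=|m|\ge\alpha. \tag{4.1}
$$

The forecast $\eta c$ of $X$ has posterior expected loss

$$
\lambda=1-2\eta mc+\eta^2c^2. \tag{4.2}
$$

Now let $|m|$ be $1$, just below $\alpha$, or just above $\alpha$, with probabilities $1-p$, $p(1-w)$ and $pw$. The limiting expected loss is

$$
\Phi(\eta,w)=(1-p)(1-\eta)^2+p(1-w)+pw(1-2\alpha\eta+\eta^2),\qquad \eta,w\in[0,1]. \tag{4.3}
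$$

Throughout, $p$ is the largest probability compatible with $\mathbb Em^2\ge1/n$, namely

$$
p=p(\alpha)=\min\Big\{1,\frac{n-1}{n(1-\alpha^2)}\Big\}.
$$

Section 4.1 bounds $4R(f_\eta,\theta)$ above by $\max_w\Phi(\eta,w)$. Section 4.2 bounds $4V(n,\alpha)$ below by $\min_\eta\Phi(\eta,w)$. Section 4.3 finds a saddle point.

### 4.1 Upper Bound

**Proposition 4.2 (Upper bound).** For every $\theta\in\Theta_{\rm WS}$ and $\eta\in[0,1]$,

$$4R(f_\eta,\theta)\le\max_{w\in[0,1]}\Phi(\eta,w).$$

*Proof.* Draw $I$ uniformly from $[n]$ and $T$ uniformly from $[0,1]$, independently of each other and of $(Y,S)$.

*A random expert.* By Jensen's inequality and $\mathbb E[M\mid I,S_I]=M_I$,

$$
4R(f_\eta,\theta)\le\mathbb E(M-\eta C_I)^2=\mathbb E(M_I-\eta C_I)^2+\mathbb EM^2-\mathbb EM_I^2 .
$$

The equality also holds with $X$ in place of $M$. We have $\mathbb EM^2\le\mathbb EX^2$, and Proposition 3.2 gives $\mathbb EM^2\le n\mathbb EM_I^2$. Hence

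$$
4R(f_\eta,\theta)\le\min\Big\{\mathbb E(X-\eta C_I)^2,\ \ \mathbb E(M_I-\eta C_I)^2+(n-1)\mathbb EM_I^2\Big\}. \tag{4.4}
$$

*A random threshold.* Let $r(y)=1$ if $y>T$ and $r(y)=-1$ otherwise. Put

$$
B=r(Y),\qquad m=\mathbb E[B\mid I,S_I,T]=1-2F_I(T),\qquad c=\frac{r(L_I)+r(U_I)}2 .
$$

By right-continuity of $F_I$, we have $L_I>T$ exactly when $m>\alpha$, and $U_I>T$ exactly when $m>-\alpha$. Thus (4.1) holds.

The average of $r(y)$ over $T$ is $2y-1$, so the average of $(B,m,c)$ over $T$ is $(X,M_I,C_I)$. By Jensen's inequality, (4.4) remains true with $(B,m,c)$ in place of $(X,M_I,C_I)$. With $\lambda$ as in (4.2) and $s=\mathbb Em^2$, its two entries become $\mathbb E\lambda$ and $\mathbb E\lambda+ns-1$. Therefore

$$
4R(f_\eta,\theta)\le\mathbb E\lambda+\min\{0,\,ns-1\}. \tag{4.5}
$$

*The binary loss.* Let $D=\max\{1,\,1-2\alpha\eta+\eta^2\}$, so that $\max_w\Phi(\eta,w)=(1-p)(1-\eta)^2+pD$. By (4.1) we have $\lambda\le D$, which settles the case $p=1$.

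If $p<1$, then $\alpha^2<1/n\le1/2$, and so

$$
\gamma:=\frac{D-(1-\eta)^2}{1-\alpha^2}=\max\Big\{\frac{\eta(2-\eta)}{1-\alpha^2},\ \frac{2\eta}{1+\alpha}\Big\}\in[0,2]\subseteq[0,n].
$$

In the first case of (4.1), $\lambda-(1-\eta)^2=\eta(2-\eta)\le\gamma(1-\alpha^2)$. In the second, $\lambda-(1-\eta)^2=2\eta(1-|m|)\le\gamma(1+\alpha)(1-|m|)$. In both cases,

$$
\lambda\le(1-\eta)^2+\gamma(1-m^2). \tag{4.6}
$$

Since $\gamma/n\in[0,1]$, the minimum in (4.5) is at most $\frac\gamma n(ns-1)$. Adding this to the expectation of (4.6) cancels $s$. As $1-1/n=p(1-\alpha^2)$, we obtain

$$
4R(f_\eta,\theta)\le(1-\eta)^2+\gamma\Big(1-\frac1n\Big)=(1-p)(1-\eta)^2+pD. \qquad\square
$$

### 4.2 Matching Lower Bound

**Lemma 4.3 (One masked bit).** Let $m\in[-1,1]$ be a finitely supported random variable with $\mathbb Em=0$ and $s=\mathbb Em^2\ge1/n$. There is a finite structure in $\Theta_{\rm WS}$ with a binary outcome such that $M_i=m$ for all $i$ and $M=X$.

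*Proof.* Draw $X\in\{-1,1\}$ with $\mathbb E[X\mid m]=m$. Draw a fair sign $K$ and a uniform index $J\in\{2,\dots,n\}$, independently of each other and of $(m,X)$. Every expert sees $(m,J)$. In addition, expert $J$ sees $KX$, and each expert $i<J$ sees $K$.

Consider a nonempty coalition $A$. If $J\in A\setminus\{\min A\}$, it sees both $K$ and $KX$, and so learns $X$. Otherwise it sees at most one of them. Each is a fair sign independent of $(m,J,X)$, so the coalition's posterior mean remains $m$. In particular, $M_i=m$ and $M=X$.

The event $J\in A\setminus\{\min A\}$ has probability $(|A|-1)/(n-1)$. By Proposition 3.2,

$$
4v(A)=s+\frac{|A|-1}{n-1}(1-s),\qquad v(\varnothing)=0 .
$$

The first signal adds $s$ to $4v$, and every later signal adds $(1-s)/(n-1)\le s$. Thus weak substitutes holds. $\square$

**Proposition 4.4 (Lower bound).** For every $w\in[0,1]$ and $\varepsilon>0$, some finite $\theta\in\Theta_{\rm WS}$ with a binary outcome satisfies

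$$4R(f,\theta)\ge\min_{\eta\in[0,1]}\Phi(\eta,w)-\varepsilon\qquad\text{for every rule }f .$$

*Proof.* Take $0<\delta<\min\{\alpha,1-\alpha\}$ and put $p_\delta=p(\alpha-\delta)$. Let $m$ be symmetric about $0$, with $|m|$ equal to $1$, $\alpha-\delta$ or $\alpha+\delta$ with probabilities $1-p_\delta$, $p_\delta(1-w)$ and $p_\delta w$. Then

$$\mathbb E(1-m^2)\le p_\delta\big(1-(\alpha-\delta)^2\big)\le1-\frac1n,$$

so Lemma 4.3 supplies a structure $\theta$.

All experts report the same interval, and it is determined by its rescaled midpoint $c\in\{-1,0,1\}$. Since $m$ is symmetric and $|m|\ne\alpha$, the pairs $(X,c)$ and $(-X,-c)$ have the same law. Together with (4.1), this gives $\mathbb E[X\mid c]=\eta c$ for some $\eta\in[0,1]$.

Every rule is a function of $c$ on this structure, and $M=X$. Hence

$$
4R(f,\theta)\ge\mathbb E(X-\eta c)^2=(1-p_\delta)(1-\eta)^2+p_\delta(1-w)+p_\delta w\big(1-2(\alpha+\delta)\eta+\eta^2\big).
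$$

As $\delta\downarrow0$, the right side tends to $\Phi(\eta,w)$ uniformly over $\eta\in[0,1]$. Any sufficiently small $\delta$ therefore works. $\square$

### 4.3 Proof of Theorem 4.1

*Proof.* Call $(\eta^*,w^*)$ a saddle point if $\eta^*$ minimizes $\Phi(\cdot,w^*)$ and $w^*$ maximizes $\Phi(\eta^*,\cdot)$. At such a point, Propositions 4.2 and 4.4 give

$$
4\sup_{\theta\in\Theta_{\rm WS}}R(f_{\eta^*},\theta)\le\Phi(\eta^*,w^*)\le4V(n,\alpha).
$$

Thus $f_{\eta^*}$ is robust optimal and $V(n,\alpha)=\Phi(\eta^*,w^*)/4$. To find a saddle point, rewrite (4.3) as

$$
\Phi(\eta,w)=p+(1-p)(1-\eta)^2+pw\,\eta(\eta-2\alpha).
$$

If $\alpha\ge1/\sqrt n$, then $p=1$ and $\Phi(0,w)=\Phi(\eta,0)=1$. So $(0,0)$ is a saddle point, which gives the fourth row.

If $\alpha<1/\sqrt n$, then $p=\frac{n-1}{n(1-\alpha^2)}<1$. The quadratic $\Phi(\cdot,w)$ has the unique minimizer

$$
\eta(w)=\frac{1-p+\alpha pw}{1-p+pw}\in(0,1],
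$$

which moves continuously from $\eta(0)=1$ to $\eta(1)=\frac{1+n\alpha}{n(1+\alpha)}$. For $\eta>0$, the slope of $\Phi(\eta,\cdot)$ has the sign of $\eta-2\alpha$. Also, $2\alpha\le\eta(1)$ is equivalent to $n\alpha(1+2\alpha)\le1$, that is, to $\alpha\le a_n$. We therefore obtain a saddle point $(\eta(w^*),w^*)$ in each case.

- If $\alpha\le a_n$, then $\eta(1)\ge2\alpha$, and we take $w^*=1$. The value is $1-\eta(1)^2$.
- If $a_n<\alpha<1/2$, then $\eta(1)<2\alpha<\eta(0)$, and we take $w^*$ with $\eta(w^*)=2\alpha$. The value is $p+(1-p)(1-2\alpha)^2=4p\alpha(1-\alpha)+(1-2\alpha)^2$.
- If $\alpha\ge1/2$, which forces $n<4$, then $\eta(0)\le2\alpha$, and we take $w^*=0$. The value is $p$.

Dividing these values by $4$ gives the first three rows. In each of them $\eta(w^*)\neq0$, so $4V(n,\alpha)<\Phi(0,w^*)=1$. $\square$

## 5 Aggregation of Medians

Now let $Z_i$ be a median of expert $i$'s posterior, selected as any measurable function of $S_i$.

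**Theorem 5.1 (Song, Wang and Kong [10, Theorem 5.1]).** The rule $\frac12+\frac1n\big(\frac1n\sum_iZ_i-\frac12\big)$ is robust optimal, with worst-case regret $\frac14-\frac1{4n^2}$. This holds for each selection of medians, and also when the selection is adversarial.

*Proof.* Set $\alpha=0$ and $L_i=U_i=Z_i$. The rule is then $f_{1/n}$, and

$$\max_w\Phi(\eta,w)=\Phi(\eta,1)=1-2\eta/n+\eta^2.$$

The proof of Proposition 4.2 used the quantile levels only to establish (4.1). Here $c=r(Z_I)$. If $Z_I>T$, then $F_I(T)\le1/2$, and if $Z_I\le T$, then $F_I(T)\ge1/2$. So $mc=|m|$, and (4.1) holds for every selection. Hence $4R(f_{1/n},\theta)\le1-1/n^2$.

For the lower bound, apply Lemma 4.3 to a symmetric $m$ with $|m|=1$ with probability $1/n$ and $|m|=\delta\in(0,1)$ otherwise. The medians are unique and are determined by $c=\operatorname{sign}m$. Since $\mathbb E[X\mid c]=c\,\mathbb E|m|$, every rule has $4R\ge1-(\mathbb E|m|)^2$. This tends to $1-1/n^2$ as $\delta\downarrow0$. $\square$

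## 6 Discussion and Future Work

The game explains the four branches. The adversary keeps the experts uncertain with the largest probability $p$ that weak substitutes allows, and the phase transition at $\alpha=1/\sqrt n$ is where $p$ reaches $1$. Below it, the three branches record whether all, some or none of the uncertain posteriors produce a degenerate interval.

Two directions seem natural. The rounding step and Lemma 4.3 do not depend on the quantile levels, so they may help with asymmetric intervals or longer lists of quantiles. It would also be interesting to find the optimal rule under the stronger projective substitutes condition of [7].

## A Proof of Proposition 3.2

*Proof.* The residual $Y-\mathbb E[Y\mid S_A]$ is orthogonal to every bounded function of $S_A$. Expanding the squares in the definitions of $R$ and $v$, and then rescaling, gives the two identities.

Weak substitutes gives $v([i])-v([i-1])\le v(\{i\})$ for each $i$. Summing over $i$ yields $\operatorname{Var}M\le\sum_i\operatorname{Var}M_i$. Since $M$ and every $M_i$ have mean $\mathbb EX$, adding $(\mathbb EX)^2$ on the left and $n(\mathbb EX)^2$ on the right gives $\mathbb EM^2\le\sum_i\mathbb EM_i^2$. $\square$
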